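\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Afu}{\mathbb A^1}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Sl}{\mathbb S_\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sV}{\mathsf V}
\newcommand{\coH}{\mathrm H}
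\newcommand{\rd}{\mathrm d}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rmid}{\mathrm{mid}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\pii}{\pi\mathrm i}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\EMHS}{\mathsf{EMHS}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pol}{pol}

\begin{document}
\title{Hodge properties of generalized Airy moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weights and the irregular Hodge numbers of the de~Rham cohomology of every Schur power of the Airy connection attached to an arbitrary polynomial. They are given by a closed formula involving the slopes and the formal monodromy at infinity. The result extends to all tensor products of polynomial pullbacks of Airy connections. For the $k$-th symmetric power of the Airy equation of order~$n$, with $n$ and $k$ arbitrary, we also describe the Hodge filtration by explicit differential forms, and we list the pairs $(n,k)$ for which no Hodge number of the middle cohomology exceeds one.
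\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A polynomial $P$ of degree $n+1$ over a finite field defines a one-parameter family of exponential sums, attached to $P(x)-zx$. The $L$ functions of its symmetric power moments have been studied by Haessig and Rojas-Le\'on \cite{HRL}. Over the complex numbers, this family is replaced with the \emph{Airy connection} $\Ai_P$, the Fourier transform of $E^P=(\cO_{\Afu},\rd+\rd P)$, which is a connection of rank~$n$ on $\Afu_z$. The $k$-th moment is replaced with $\coH^1_\dR(\Afu,\Sym^k\Ai_P)$. This space is the de~Rham fiber of an exponential mixed Hodge structure \cite{KS}. It thus carries a weight filtration $W$ and an irregular Hodge filtration $F$ indexed by $\QQ$, and has Hodge numbers $h^{p,q}=\dim\gr^p_F\gr^W_{p+q}$. We write $\Ai_n$ for $\Ai_P$ when $P=x^{n+1}/(n+1)$.

After the work of Fres\'an, Sabbah and Yu on Kloosterman moments \cite{FSY}, Sabbah and Yu showed that the moments of $\Ai_n$ underlie finite monodromic mixed Hodge structures. For $n=2$ they computed the Hodge numbers, none of which exceeds one \cite[Th.\,1.1]{SY}. Qin \cite{Qin} then considered $\Sym^k\Ai_n$ for $k$ prime to $n$ (cf.~Remark \ref{rem:compare}). The difficulty in the remaining cases comes from the vanishing sums of $n$-th roots of unity with $k$ terms. They cause cancellations between the exponential factors at infinity, and they make the relevant polynomial degenerate. For the full tensor power $\Ai_n^{\otimes k}$, integration in $z$ leads to the cone over a nodal hypersurface, whose spectrum is given by a formula of Dimca and Saito \cite[Th.\,4]{DS}. That formula does not record the action of the symmetric group, and it does not allow lower order terms in $P$.

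In this article we compute the Hodge numbers for all $P$ and all Schur functors. The answer involves the following elementary data, which describe $\Ai_P$ at infinity. The equation $P'(\xi)=z$ has $n$ solutions $\xi_\zeta=c\zeta z^{1/n}+\cdots$ in $\CC(\!(z^{-1/n})\!)$, indexed by $\zeta\in\mu_n$. We set $\varphi_\zeta=P(\xi_\zeta)-z\xi_\zeta$. Let $R$ be the vector space with basis $(\varepsilon_\zeta)_{\zeta\in\mu_n}$, equipped with the automorphism
\[
T\varepsilon_\zeta=e^{\pii(n-1)/n}\,\varepsilon_{\omega\zeta},\qquad\omega=e^{2\pii/n}.
\]
We give $\varepsilon_{\zeta_1}\otimes\cdots\otimes\varepsilon_{\zeta_k}$ the \emph{slope} $\max\{0,\deg_z\sum_i\varphi_{\zeta_i}\}$. This defines a grading of $R^{\otimes k}$, hence of the Schur power $\Sl R$ for each partition $\lambda$ of $k$. For $\beta\in\QQ$, we denote by $m_\sigma(\beta)$ the multiplicity of $e^{-2\pii\beta}$ as an eigenvalue of $T$ on the part of slope $\sigma$ of $\Sl R$.

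\begin{thm}\label{thm:main}
Let $P\in\CC[x]$ have degree $n+1\geq2$, and let $\lambda$ be a partition of $k\geq1$, with Schur polynomial $s_\lambda$. Set $\kappa=n/(n+1)$ and $h^0=\dim\coH^0_\dR(\Afu,\Sl\Ai_P)$. Then $\coH^1_\dR(\Afu,\Sl\Ai_P)$ has the following properties.
\begin{itemize}
\item
The subspace $W_{k+1}$ is pure of weight $k+1$ and is equal to the middle cohomology. The quotient by $W_{k+1}$ has type $(k/2+1,k/2+1)$ and dimension $m_0(0)-h^0$.
\item
With the convention $t^{\beta/0}=0$, the Hodge numbers are given by
\begin{multline*}
\sum_{p,q}h^{p,q}\,t^{k+1-p}=\frac{t^\kappa-t}{1-t^\kappa}\,s_\lambda\bigl(t^{\frac1{n+1}},t^{\frac2{n+1}},\dots,t^{\frac n{n+1}}\bigr)+h^0t^{k/2+1}\\
+t^{k/2}(1-t)\sum_{\sigma\geq0}\sum_{\beta>0}m_\sigma(\beta)\bigl(t^{\beta/\sigma}-t^{\kappa\beta}\bigr).
\end{multline*}
\end{itemize}
\end{thm}

Here the middle cohomology $\coH^1_{\dR,\rmid}$ is the image of the cohomology with compact support. Lower order terms of $P$ can change the Hodge numbers and create jumps outside $\frac1{n+1}\ZZ$ (Example \ref{ex:wedge}). The theorem is a special case of Theorem \ref{thm:general}, which treats mixed moments: the factors of the tensor product may come from polynomials of different degrees, be pulled back by arbitrary nonconstant polynomials, and be twisted by the exponential of a polynomial.

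For $\Sym^k\Ai_n$ the formula can be made more explicit. We define integers $c_j$ by
\begin{equation}\label{eq:cj}
\sum_jc_jy^j=\prod_{i=2}^{k}\frac{1-y^{n+i-1}}{1-y^i}.
\end{equation}
The group $\mu_n$ acts by multiplication on the multisets of $k$ elements of $\mu_n$ with sum zero. Let $\nu_j$ be the number of orbits whose stabilizer has order dividing $j$. We set $c_j=\nu_j=0$ if $j\notin\ZZ$.

\begin{cor}\label{cor:sym}
Let $n\geq2$ and $k\geq1$. For $p\leq(k+1)/2$ and $j=(n+1)p-n-k$, the Hodge numbers of $\coH^1_\dR(\Afu,\Sym^k\Ai_n)$ are
\[
h^{p,k+1-p}=h^{k+1-p,p}=\begin{cases}c_j&\text{if }p<k/2,\\ c_j-\nu_j&\text{if }p\geq k/2.\end{cases}
\]
The only other Hodge number that can be nonzero is $h^{k/2+1,k/2+1}=\nu_{k(n-1)/2}$.
\end{cor}

For $n=2$ there is no orbit if $k$ is odd, and a single one, with stabilizer $\mu_2$, if $k$ is even. This gives back \cite[Th.\,1.1]{SY}. The multiplicity-one property found there is of interest for potential automorphy (cf.~\cite{FSY}), and we can say exactly when it persists.

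\begin{cor}\label{cor:regular}
Let $n\geq2$ and $k\geq1$. The Hodge numbers of $\coH^1_{\dR,\rmid}(\Afu,\Sym^k\Ai_n)$ are all at most one if and only if
\begin{itemize}
\item $\min\{n,k\}\leq2$, or
\item $\min\{n,k\}=3$ and $\max\{n,k\}\leq6$, or
\item $(n,k)=(4,4)$ or $(6,4)$.
\end{itemize}
For any other pair $(n,k)$ and any $P$ of degree $n+1$, the space $\coH^1_{\dR,\rmid}(\Afu,\Sym^k\Ai_P)$ has a Hodge number $\geq2$.
\end{cor}

For $\Ai_n$ we moreover give generators of every step of the Hodge filtration (Proposition \ref{prop:forms}). When $n=2$ and $k$ is even, generators were exhibited in \cite{SY} for half of the steps.

\subsubsection*{Organization of the paper}
Section \ref{sec:lattices} reviews Sabbah's description of the irregular Hodge filtration in terms of a Brieskorn lattice. In Section \ref{sec:airy} we compute this lattice for Airy moments from the formal structure at infinity, and we determine the weights.

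The main argument is in Section \ref{sec:complex}. As in \cite{FSY,SY,Qin}, we filter a de~Rham complex in the variable $z$ by a degree. A single degree is no longer sufficient, and we glue several of them, one for each slope. They play the role of the Gauss norms on annuli in the theory of non-archimedean differential equations (cf.~\cite{Ked}). An elementary positivity argument shows that the graded complex has only one cohomology group. For $\Ai_n$, this is a counterpart of the vanishing theorem for Koszul cohomology in \cite[Th.\,9]{DS}. The results stated above are deduced in Section \ref{sec:proof}.

\section{Brieskorn lattices and exponential mixed Hodge structures}\label{sec:lattices}

\begin{notation}
We use left $\cD$-modules, with $F_p=F^{-p}$ for a variation of Hodge structure. Given a coordinate $w$, we denote by $V^\bullet$ the Kashiwara--Malgrange filtration along $w=0$, indexed so that $w\partial_w-b$ is nilpotent on $\gr^b_V$. The unipotent nearby cycles are $\psi_w=\gr^0_V$, with the induced Hodge filtration.
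\end{notation}

\subsection{The Brieskorn lattice of a mixed Hodge module}
Let $S$ be a smooth variety and let $N$ be a mixed Hodge module on $S\times\Afu_\theta$. We regard the underlying module as a quasi-coherent sheaf on $S$. Following \cite[\S1]{Sab10}, we set
\[
G(N)=N[\partial_\theta^{-1}],\qquad\hbar=-\partial_\theta^{-1},\qquad\hbar^2\partial_\hbar=-\theta,\qquad L(N)=\sum_p\hbar^pF_{p+1}N\subset G(N).
\]
The \emph{Brieskorn lattice} $L(N)$ is an $\cO_S[\hbar]$-module. It is stable under $\hbar^2\partial_\hbar$, and under $\hbar\eta$ for any vector field $\eta$ on $S$. For the constant Hodge module on the graph of a function $f$, it is $\cO_S[\hbar]e^{f/\hbar}$.

We say that $N$ is \emph{negligible} if $G(N)=0$. This property is preserved by pushforward along maps $S\to S'$. If $S$ is a point, it means that $N$ is constant.

\begin{lemma}\label{lem:L}
The functors $G$ and $L$ are exact, and $G$ commutes with the Kashiwara--Malgrange filtration along a coordinate of $S$. If $X$ is smooth projective of dimension $m$ and $\pr:X\times S\to S$ is the projection, then for $N$ on $X\times S\times\Afu_\theta$ we have
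\[
L(\cH^{i-m}\pr_*N)=R^i\pr_*\bigl(\Omega_X^\bullet\otimes\hbar^{-\bullet}L(N)\bigr).
\]
\end{lemma}

\begin{proof}
The lattice $L(N)$ is the direct limit of the sheaves $F_{p+1}N$ under $-\partial_\theta$. Direct limits are exact and commute with cohomology. The assertions on $L$ therefore follow from the strictness of morphisms and of projective pushforwards \cite{Sa88,Sa90}. The filtration $(V^\bullet N)[\partial_\theta^{-1}]$ is good and satisfies the nilpotency condition, so it is the Kashiwara--Malgrange filtration of $G(N)$.
\end{proof}

Now let $N$ be a mixed Hodge module on $\Gm\times\Afu_\theta$, with coordinate $z$ on $\Gm$. Let $\ov N$ be its extension to $\PP^1\times\Afu_\theta$ by $j_!$ at $z=0$ and by $j_*$ at $z=\infty$. Let $L'\subset G(\ov N)$ be the sheaf of sections which belong to $L(N)$ over $\Gm$, to $V^{>0}$ at $0$, and to $V^0$ at $\infty$.

\begin{lemma}\label{lem:log}
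We have $L(\cH^0\pr_*\ov N)=\mathbb H^1\bigl(\PP^1,L'\xrightarrow{z\partial_z}\hbar^{-1}L'\bigr)$, and $L(\psi_{1/z}\ov N)$ is the image of $L'$ in $\gr^0_VG(\ov N)$ at $\infty$.
\end{lemma}

\begin{proof}
Let $w$ be $z$ or $1/z$. By \cite[\S3.2]{Sa88}, the maps
\[
w:F_pV^b\ov N\to F_pV^{b+1}\ov N\quad(b>-1),\qquad\partial_w:F_p\gr_V^b\ov N\to F_{p+1}\gr_V^{b-1}\ov N\quad(b<0)
\]
are bijective. The first one is also bijective for $b=-1$ in the case of $j_*$, and the second one for $b=0$ in the case of $j_!$ \cite[\S2]{Sa90}. Let $N'\subset\ov N$ be equal to $V^{>0}$ at $0$ and to $V^0$ at $\infty$. Then $F_p$ of the relative de~Rham complex of $\ov N$ is quasi-isomorphic to $z\partial_z:F_pN'\to F_{p+1}N'$. Furthermore, $F_pN'$ consists of the sections of $N'$ which belong to $F_pN$ over $\Gm$ \cite[\S3.2]{Sa88}. Both assertions follow by passing to the direct limit.
\end{proof}

\subsection{The irregular Hodge filtration on the de~Rham fiber}
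We refer to \cite[\S4]{KS} and \cite[App.]{FSY} for the category $\EMHS$ of exponential mixed Hodge structures. There is an exact functor $\Pi$ from mixed Hodge modules on $\Afu_\theta$ to $\EMHS$ which kills the constant modules and defines the weight filtration. The functors $G$ and $L$ factor through $\Pi$. For a regular function $f$ on a smooth variety $U$ of dimension $m$, the object $\coH^i(U,f)$ is $\Pi(\cH^{i-m}f_*\QQ^{\mathrm H}_U[m])$.

For $H$ in $\EMHS$, the lattice $L(H)$ is free of finite rank over $\CC[\hbar]$, and the de~Rham fiber is $H_\dR=L(H)/(\hbar-1)L(H)$. Let $\sV_\bullet G(H)$ be the Kashiwara--Malgrange filtration at $\hbar=\infty$. This is the unique exhaustive increasing filtration by finitely generated $\CC[\hbar^{-1}]$-modules, discretely indexed by $\QQ$ and stable under $\hbar\partial_\hbar$, such that $\hbar\sV_\alpha=\sV_{\alpha+1}$ and $\hbar\partial_\hbar-\alpha$ is nilpotent on $\gr^\sV_\alpha$. We will use the following known results.

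\begin{prop}\label{prop:known}\mbox{}
\begin{enumerate}
\item
The subspace $F^pH_\dR$ is the image of $L(H)\cap\sV_{-p}G(H)$.
\item
Morphisms in $\EMHS$ are strict with respect to $F$ and $W$ on the de~Rham fibers.\qed
\end{enumerate}
\end{prop}

For (1), see \cite[\S6]{Sab10} and \cite[Chap.\,3]{Sab18}, and \cite[\S5]{SY19} for a summary. Our indices are normalized so that the unit object has type $(0,0)$. For (2), see \cite[Prop.\,A.10]{FSY}.

\section{The generalized Airy connections and their tensor products}\label{sec:airy}

\subsection{Mixed Airy moments}\label{subsec:setting}
Let $k\geq1$. For $1\leq i\leq k$, we fix $P_i\in\CC[x]$ of degree $n_i+1\geq2$ and $Q_i\in\CC[z]$ of degree $\ell_i\geq1$. We also fix $Q_0\in\CC[z]$, and we set
\[
f_i=P_i(x_i)-Q_i(z)x_i,\qquad f=Q_0+\sum_{i=1}^kf_i,\qquad\kappa_i=\frac{n_i}{(n_i+1)\ell_i}.
\]
Let $\Gamma$ be the group of permutations of the $x_i$ which preserve $f$, and let $\mathsf e\in\QQ[\Gamma]$ be an idempotent. Letting $\Gamma$ permute the factors, we consider the connection
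\[
M=\mathsf e\bigl(E^{Q_0}\otimes Q_1^*\Ai_{P_1}\otimes\cdots\otimes Q_k^*\Ai_{P_k}\bigr)
\]
on $\Afu_z$. Since $\rd x=\rd x_1\wedge\cdots\wedge\rd x_k$ is alternating, we always twist the geometric action of $\Gamma$ by the sign character. As in \cite[\S6]{SY}, we define
\[
\coH^i(\Afu,M)=\mathsf e\,\coH^{k+i}(\Aff^{k+1},f)\in\EMHS.
\]
Its de~Rham fiber is $\coH^i_\dR(\Afu,M)$. The connection $\Sl\Ai_P$ is obtained for $P_i=P$, $Q_i=z$, $Q_0=0$ and $\mathsf e$ a Young idempotent.

Let $\cA_i$ be the cokernel of the injective operator $\hbar\partial_x+P_i'(x)-Q_i(z)$ on $\CC[x,z,\hbar]$. The class $[g]$ of $g$ stands for $ge^{f_i/\hbar}\rd x$, and this defines the action of $\partial_z$ and $\partial_\hbar$ on $\cA_i[\hbar^{-1}]$. The module $\cA_i$ is free over $\CC[z,\hbar]$ with basis $v_a=[x^a]$, $0\leq a<n_i$. We set
\[
\cM=\mathsf e\bigl(e^{Q_0/\hbar}\cA_1\otimes\cdots\otimes\cA_k\bigr),
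\]
with tensor products over $\CC[z,\hbar]$, so that $M=\cM/(\hbar-1)\cM$.

\begin{prop}\label{prop:N}
There exists a pure Hodge module $N$ of weight $k+1$ on $\Afu_z\times\Afu_\theta$ such that $L(N)=\hbar^{-k}\cM$ and $\coH^i(\Afu,M)=\Pi(\cH^{i-1}\pr_*N)$, where $\pr$ is the projection to $\Afu_\theta$.
\end{prop}

\begin{proof}
Let $D$ be the complement of $\Aff^{k+1}$ in $(\PP^1)^k\times\Afu_z$. Let $\cB\subset\cB_*$ be the intermediate extension and the direct image, across $D\times\Afu_\theta$, of the constant Hodge module on the graph of $f$. Then $\cB$ is pure of weight $k+1$, and
\[
L(\cB)\subset L(\cB_*)\subset\cO(*D)[\hbar]e^{f/\hbar},
\]
with equality away from $D$. At a point of $D$, let $y_i=1/x_i$ be the equations of the components through this point. By quasi-coherence, $L(\cB)$ contains $y^\nu e^{f/\hbar}$ for some multi-index $\nu$. It is stable under $\hbar y_i\partial_{y_i}$, and $y_i\partial_{y_i}f$ is a unit times $y_i^{-n_i-1}$. Hence it also contains $y_i^{-n_i-1}y^\nu e^{f/\hbar}$. By induction both inclusions are equalities. In particular, $\cB_*/\cB$ is negligible.

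We now push $\cB$ forward along $(\PP^1)^k$. By Lemma \ref{lem:L}, the lattices of the cohomology modules are computed by the complex $(\hbar^{-\bullet}\Omega^\bullet(\Aff^k)[z,\hbar],\rd_x+\hbar^{-1}\rd_xf)$. Its only cohomology is $\hbar^{-k}e^{Q_0/\hbar}\bigotimes_i\cA_i$, in degree $k$. So the cohomology modules other than $\cH^0$ are negligible, and we take for $N$ the image of $\mathsf e$ on $\cH^0$.
\end{proof}

\subsection{Formal structure at infinity}\label{subsec:formal}
A hat denotes extension of scalars from $\CC[z,\hbar]$ to $\CC[\hbar](\!(z^{-1})\!)$. We first consider one factor and omit the index $i$. The solutions of $P'(\xi)=Q(z)$ and the corresponding critical values have the form
\[
\xi_\zeta=c\zeta z^{\ell/n}+\cdots,\qquad\varphi_\zeta=P(\xi_\zeta)-Q\xi_\zeta=c'\zeta z^{1/\kappa}+\cdots\qquad(\zeta\in\mu_n),
\]
with $cc'\neq0$. Let $R$ have the basis $\varepsilon_\zeta=\hbar^{1/2}e^{\varphi_\zeta/\hbar}$, regarded as independent symbols on which $\partial_z$ and $\partial_\hbar$ act in the indicated way. We set
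\[
\rho(a)=\frac\ell n\Bigl(a-\frac{n-1}2\Bigr),\qquad T\varepsilon_\zeta=e^{-2\pii\rho(0)}\varepsilon_{\omega\zeta},\qquad\omega=e^{2\pii\ell/n}.
\]
By an \emph{invariant series} we mean a series $\sum_\beta z^\beta b_\beta$, with $\beta$ bounded above, $b_\beta\in R[\hbar]$ and $Tb_\beta=e^{-2\pii\beta}b_\beta$. The next lemma is the classical stationary phase expansion, in which we keep track of $\hbar$.

\begin{lemma}\label{lem:formal}
There is an isomorphism from $\wh\cA$ to the module of invariant series, compatible with $\hbar\partial_z$ and $\hbar^2\partial_\hbar$, of the form
\[
v_a\longmapsto z^{\rho(a)}\sum_\zeta J_{\zeta,a}\,\varepsilon_\zeta,\qquad J_{\zeta,a}\in\CC[\![z^{-1/n},\hbar z^{-1/\kappa}]\!],\quad J_{\zeta,a}(0,0)=(c\zeta)^a.
\]
\end{lemma}

\begin{proof}
Setting $x=\xi_\zeta+y$, we have $P(x)-Qx=\varphi_\zeta+\frac12P''(\xi_\zeta)y^2+P_{\geq3}(y)$. The formal Gaussian integral of $[g]$ at $\xi_\zeta$ is defined as follows. One expands $g\exp(P_{\geq3}/\hbar)$ in powers of $y$, replaces the odd powers with $0$ and $y^{2m}$ with $(2m-1)!!\,(-\hbar/P''(\xi_\zeta))^m$, and multiplies by $P''(\xi_\zeta)^{-1/2}\varepsilon_\zeta$. This operation kills exact forms and commutes with derivation in the parameters. We rescale it by a constant so that the factor $P''(\xi_\zeta)^{-1/2}$ has leading term $z^{\rho(0)}$. The monodromy $z^\beta\mapsto e^{2\pii\beta}z^\beta$ sends $\xi_\zeta$ to $\xi_{\omega\zeta}$, so the sum over $\zeta$ is an invariant series.

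The substitution $x=z^{\ell/n}x'$, $\hbar=z^{1/\kappa}\hbar'$ turns $(P(x)-Qx)/\hbar$ into $\tilde f(x',z^{-1/n})/\hbar'$. Here $\tilde f$ is a polynomial, and $\tilde f(x',0)$ has the non-degenerate critical points $c\zeta$. This gives the form of $J_{\zeta,a}$. The constant terms form a Vandermonde matrix, so our map becomes bijective over $\CC[\hbar](\!(z^{-1/2n})\!)$. We conclude by taking Galois invariants.
\end{proof}

By tensor product, $\wh\cM$ is the module of invariant series with coefficients in $\mathsf e(e^{Q_0/\hbar}\bigotimes_iR_i)$. A tuple $(\zeta_i)$ has slope $\max\{0,\deg_z(Q_0+\sum_i\varphi_{i,\zeta_i})\}$, and $\wh\cM$ is the direct sum of its components of given slope. Let $R_{\mathrm{reg}}$ be the part of slope zero of the coefficient space. Let $\cP$ be the quotient of the component of slope zero of $\wh\cM$ by the series having only exponents $\beta\leq0$, and let
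\[
\pol:\wh\cM\to\cP
\]
be the projection.

\begin{lemma}\label{lem:V}
A section of $\cM[\hbar^{-1}]$ near $z=\infty$ belongs to $V^b$ if and only if its component of slope zero has only exponents $\beta\leq-b$. Moreover, $z\partial_z$ acts as zero on $\gr_V^0=R_{\mathrm{reg}}^T[\hbar^{\pm1}]$.
\end{lemma}

\begin{proof}
The Kashiwara--Malgrange filtration can be computed after extension of scalars to $\CC[\hbar^{\pm1}](\!(z^{-1})\!)$, on each component separately. On a component of slope $\sigma>0$, the leading term of $z\partial_z$ is $\hbar^{-1}z^\sigma$ times an invertible matrix. Such a component is generated under $z\partial_z$ by a lattice, so its filtration is constant. On the component of slope zero, the filtration by exponents consists of lattices stable under $z\partial_z$ and $\partial_\hbar$, and $z\partial_z$ acts as $\beta$ on the graded piece of exponent $\beta$.
\end{proof}

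\subsection{Weights and Brieskorn lattice of the cohomology}
We set $h^0=\dim\coH^0_\dR(\Afu,M)$.

\begin{prop}\label{prop:weights}
The object $\coH^0(\Afu,M)$ has type $(k/2,k/2)$. The object $W_{k+1}\coH^1(\Afu,M)$ is pure of weight $k+1$, with de~Rham fiber $\coH^1_{\dR,\rmid}(\Afu,M)$. The quotient of $\coH^1(\Afu,M)$ by $W_{k+1}$ has type $(k/2+1,k/2+1)$ and dimension $\dim R_{\mathrm{reg}}^T-h^0$.
\end{prop}

\begin{proof}
Let $\widetilde N$ be the intermediate extension of $N$ across $z=\infty$, and set $\Psi=\Pi(\psi_{1/z}\widetilde N)$. The weight filtration of $\Psi$ is the monodromy filtration, centered at $k$, of the nilpotent operator $\mathrm N$ induced by $z\partial_z$. This operator vanishes on $\Psi$ by Lemma \ref{lem:V}, so $\Psi$ is pure of weight $k$. By Lemmas \ref{lem:log} and \ref{lem:V} we have $L(\Psi)=\hbar^{-k}R_{\mathrm{reg}}^T[\hbar]$. On $\hbar^{-k}R_{\mathrm{reg}}^T$, the operator $\hbar\partial_\hbar$ acts as $-k/2$ plus $\hbar^{-1}$ times a constant matrix. Proposition \ref{prop:known} then shows that $\Psi$ has type $(k/2,k/2)$.

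The quotient $j_*N/\widetilde N$ is the cokernel of $\mathrm N:\psi_{1/z}\widetilde N\to\psi_{1/z}\widetilde N(-1)$. Setting $\widetilde H^i=\Pi(\cH^{i-1}\pr_*\widetilde N)$, which is pure of weight $k+i$, we obtain $\widetilde H^0=\coH^0(\Afu,M)$ and an exact sequence
\[
0\to\widetilde H^1\to\coH^1(\Afu,M)\to\Psi(-1)\to\widetilde H^2\to0.
\]
On de~Rham fibers, the middle arrow is the residue of the regular component at infinity, and its kernel is the middle cohomology. Lastly, $\widetilde H^2\simeq\widetilde H^0(-1)$ by the hard Lefschetz theorem \cite{Sa88}. All assertions follow.
\end{proof}

It will be easier to work with cohomology relative to $z=0$. For a torsion-free $\CC[\hbar]$-module $X$ with an action of $\hbar z\partial_z$, we consider the complex
\[
K(X)=\bigl[\hbar X\xrightarrow{\;z\partial_z\;}X\bigr]
\]
in degrees $0$ and $1$. Let $C^\circ$ be the total complex, in degrees $0,1,2$, of $\pol:K(z\cM)\to K(\cP)$.

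\begin{prop}\label{prop:rel}
There is an exact sequence in $\EMHS$
\[
0\to\coH^0(\Afu,M)\to M_0\to H_\rel\to\coH^1(\Afu,M)\to0
\]
with $L(M_0)=\hbar^{-k}(\cM/z\cM)$ and $L(H_\rel)=\hbar^{-k-1}H^1(C^\circ)$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:log} to the restriction of $N$ to $z\neq0$, and we set $H_\rel=\Pi(\cH^0\pr_*\ov N)$ and $M_0=\Pi(\psi_zN)$. Since $G(N)$ is a vector bundle with connection, its filtration $V^\bullet$ along $z=0$ is the $z$-adic one. This gives $L(M_0)$ and shows that the vanishing cycles of $N$ at $z=0$ are negligible. The triangle $j_!j^*N\to N\to i_*i^*N$ at $z=0$ then yields the exact sequence. The first map is injective because a horizontal section is determined by its value at $0$.

By Lemma \ref{lem:V}, the sheaf $\hbar^kL'$ is the kernel of the surjection $\pol$ from the direct image of $z\cM$ on $\PP^1$ to the skyscraper sheaf $\cP$ at infinity. These two sheaves have no higher cohomology, so Lemma \ref{lem:log} gives $L(H_\rel)$.
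\end{proof}

\section{A filtered de~Rham complex}\label{sec:complex}

In this section we compute the filtration induced by $\sV_\bullet$ on $H^1(C^\circ)$.

\subsection{Degree functions}\label{subsec:degree}
For $u\geq0$, we give $\hbar$ the degree $1$ and $z$ the degree $u$. In the $i$-th factor, we use
\begin{itemize}
\item the basis $(v_a)$, with $v_a$ of degree $(a+1)/(n_i+1)$, if $u\leq\kappa_i$,
\item the basis $(\varepsilon_\zeta)$, with $\varepsilon_\zeta$ of degree $1/2$, if $u\geq\kappa_i$.
\end{itemize}
The factor $e^{Q_0/\hbar}$ has degree zero. The degree $\deg_u$ of an element of $\wh\cM[\hbar^{-1}]$ is the supremum of the degrees of its terms. For $u=\kappa_i$, both choices give the same function. Indeed, $\kappa_i\rho_i(a)+1/2=(a+1)/(n_i+1)$, and the entries of the matrix $J$ of Lemma \ref{lem:formal} and of its inverse have degree $\leq0$.

\begin{notation}\label{nota:B}
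Let $u_1<\cdots<u_r$ be the distinct numbers among the $\kappa_i$ and the inverses of the positive slopes of tuples. We set $u_0=0$ and $u_{r+1}=\infty$. For $0\leq j\leq r$, let $I_j=\{i\mid\kappa_i\leq u_j\}$. Let $B_j$ be the image of $\mathsf e$ on the span of the vectors
\begin{equation}\label{eq:basis}
e^{Q_0/\hbar}\bigotimes_{i\in I_j}\varepsilon_{\zeta_i}\otimes\bigotimes_{i\notin I_j}v_{a_i}\quad\text{such that}\quad\varphi:=Q_0+\sum_{i\in I_j}\varphi_{i,\zeta_i}\ \text{ has }\deg_z\varphi<1/u_j.
\end{equation}
We let $T$ act on $B_j$ through the factors indexed by $I_j$. Let $B_j^{d,\beta}$ be the part of degree $d$ on which $T=e^{-2\pii\beta}$. We set
\[
\chi=\sum_d\dim B_0^{d,0}\,t^d,\qquad\chi_j(u)=\sum_d\sum_{\beta>0}\dim B_j^{d,\beta}\,t^{d+u\beta}.
\]
\end{notation}

For $i\notin I_j$ we have $\deg_z\varphi_{i,\zeta}\leq1/u_{j+1}$. The condition in \eqref{eq:basis} thus means that every extension of $(\zeta_i)_{i\in I_j}$ to a full tuple has slope $<1/u_j$, or equivalently slope $\leq1/u_{j+1}$. It follows that $\deg_z\varphi\leq1/u_{j+1}$. It also follows that the part $\wh\cM_j$ of $\wh\cM$ of slopes $<1/u_j$ consists of the series in the \emph{monomials}
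\[
\hbar^mz^\beta b,\qquad m\geq0,\quad b\in B_j^{d,\beta}.
\]
Such a monomial has degree $m+d+u\beta$ for $u_j\leq u\leq u_{j+1}$. The projection $\pi_j:\wh\cM_{j-1}\to\wh\cM_j$ given by the slope decomposition does not increase $\deg_{u_j}$. We only use the functions $\deg_{u_j}$, so all degrees belong to a fixed discrete subgroup of $\QQ$.

\begin{lemma}\label{lem:euler}
Let $u\in\{u_j,u_{j+1}\}$ be finite, and let $v\in\wh\cM_j[\hbar^{-1}]$ satisfy $\deg_uv\leq\alpha$.
\begin{enumerate}
\item The elements $z\partial_zv$ and $\hbar\partial_\hbar v$ have degree $\leq\alpha$.
\item The element $(\hbar\partial_\hbar+uz\partial_z-\alpha)v$ has degree $<\alpha$.
\item If $u=u_j$ and $v\in\wh\cM_j$, then $\hbar z\partial_zv$ has degree $<\alpha+1$ modulo $\hbar\wh\cM_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Leibniz rule, we can treat the factors of a monomial separately. The case of $\hbar^mz^\beta$ is clear, and the assertion on $\hbar\partial_\hbar$ in (1) follows from the other ones.

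On $e^{Q_0/\hbar}\bigotimes_{i\in I_j}\varepsilon_{\zeta_i}$, the operators $z\partial_z$ and $\hbar\partial_\hbar+uz\partial_z$ act as $z\varphi'/\hbar$ and $\frac12\#I_j+(uz\varphi'-\varphi)/\hbar$. We have $\deg_u\varphi\leq u/u_{j+1}\leq1$, and the term in $z^{1/u}$ cancels in $uz\varphi'-\varphi$. This settles the case of this factor.

Consider a factor $v_a$, so that $u\leq u_{j+1}\leq\kappa$. We give $x$ the degree $1/(n+1)$. The relations $[x^mP']=[x^mQ-m\hbar x^{m-1}]$ show that $\deg_u[g]\leq\deg_ug+1/(n+1)$. Hence $z\partial_zv_a=-\hbar^{-1}[zQ'x^{a+1}]$ has degree at most $\deg_uv_a+\ell(u-\kappa)$, which gives (1) and (3). The relation for $m=a+1$ yields
\[
\Bigl(\hbar\partial_\hbar+uz\partial_z-\frac{a+1}{n+1}\Bigr)v_a=\hbar^{-1}[gx^a],\qquad g=\frac{xP'}{n+1}-P+(\kappa\ell Q-uzQ')x.
\]
Since $\deg_ug<1$, we obtain (2).
\end{proof}

\subsection{The complex $C$}
We consider the following filtered $\CC[\hbar]$-modules.
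\begin{itemize}
\item For $1\leq j\leq r$, $X_j$ is the set of elements of $\wh\cM_j$ with finite $\deg_{u_j}$, filtered by $\deg_{u_j}$.
\item $Y_0$ is $z\cM$, filtered by $\deg_{u_1}$.
\item For $0<j<r$, $Y_j$ is $X_j$, filtered by $\max\{\deg_{u_j},\deg_{u_{j+1}}\}$. This maximum is finite because the exponents of a series are bounded above.
\item $Y_r$ is the set of elements of $X_r$ having only exponents $\beta\leq0$, filtered by $\deg_{u_r}$.
\end{itemize}
In each case, $U_\alpha$ denotes the part of degree $\leq\alpha$. It consists of all formal sums of the allowed monomials of degree $\leq\alpha$. Let $C$ be the total complex of
\[
\delta:\bigoplus_{j=0}^rK(Y_j)\to\bigoplus_{j=1}^rK(X_j),\qquad(y_j)\longmapsto(\pi_jy_{j-1}-y_j).
\]
By Lemma \ref{lem:euler}(1), it is filtered by subcomplexes $U_\alpha C$.

\begin{lemma}\label{lem:qis}
The maps $(y_j)\mapsto y_0$ and $(x_j)\mapsto\sum_j\pol x_j$ define a quasi-isomorphism $C\to C^\circ$ which commutes with $\hbar$ and $\hbar^2\partial_\hbar$.
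\end{lemma}

\begin{proof}
Since $Y_r$ is the kernel of $\pol:X_r\to\cP$, these maps define a surjective morphism of complexes. Given $(x_j)$, the equations $y_0=0$ and $\pi_jy_{j-1}-y_j=x_j$ have a unique solution with $y_j\in X_j$. We have $y_r\in Y_r$ if and only if $\sum_j\pol x_j=0$. So the kernel of the morphism is acyclic.
\end{proof}

\subsection{Cohomology of the graded complex}
We set $\ov C_\alpha=\gr^U_\alpha C/\hbar\gr^U_{\alpha-1}C$ and $\ov C=\bigoplus_\alpha\ov C_\alpha$. We define $\ov X_j$ and $\ov Y_j$ in the same way. They are spanned by monomials $z^\beta b$, and each $\ov C_\alpha$ is finite-dimensional.

\begin{prop}\label{prop:vanishing}
The complex $\ov C$ has cohomology in degree one only, and
\begin{equation}\label{eq:poincare}
\sum_\alpha\dim H^1(\ov C_\alpha)\,t^\alpha=(1-t)\sum_{j=1}^r\bigl(\chi_{j-1}(u_j)-\chi_j(u_j)\bigr).
\end{equation}
\end{prop}

\begin{proof}
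\emph{Step 1: reduction to a single degree function.}
We decompose $\ov Y_j=\ov Y{}_j^{\leq0}\oplus\ov Y{}_j^{>0}$, and similarly $\ov X_j$, according to the sign of $\beta$. Note that $\ov Y{}_0^{\leq0}=\ov Y{}_r^{>0}=0$. The degree of a monomial of $Y_j$ is given by $\deg_{u_j}$ if $\beta\leq0$, and by the strictly larger number $\deg_{u_{j+1}}$ if $\beta>0$. Hence $\ov Y_j\to\ov X_j$ kills $\ov Y{}_j^{>0}$ and identifies $\ov Y{}_j^{\leq0}$ with $\ov X{}_j^{\leq0}$.

Let $\Delta$ be the operator of degree one induced by $\hbar z\partial_z$. By Lemma \ref{lem:euler}(3), it vanishes on $\ov X_j$ and sends $\ov Y_j$ into $\ov Y{}_j^{>0}$.

For $1\leq j\leq r$, let $D_j$ be the part of $\ov C$ built from $\ov Y{}_{j-1}^{>0}$, $\ov Y{}_j^{\leq0}$ and $\ov X_j$. The differential sends $D_j$ into $D_j\oplus D_{j+1}$, so $\ov C$ is a successive extension of complexes $D_j$. In $D_j$, the terms $\ov Y{}_j^{\leq0}$ and $\ov X{}_j^{\leq0}$ form an acyclic subcomplex. The quotient is the total complex of
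\[
\pi':\bigl[\ov Y{}_{j-1}^{>0}\xrightarrow{\;\Delta\;}\ov Y{}_{j-1}^{>0}\bigr]\longrightarrow\bigl[\ov X{}_j^{>0}\xrightarrow{\;0\;}\ov X{}_j^{>0}\bigr],
\]
where $\pi'$ is $\pi_j$ followed by the projection to $\ov X{}_j^{>0}$. Both spaces are graded by $\deg_{u_j}$, with Poincar\'e series $\chi_{j-1}(u_j)$ and $\chi_j(u_j)$. It remains to show that
\begin{equation}\label{eq:goal}
\ker\Delta\cap\ker\pi'=0\quad\text{and}\quad\coker\pi'=0,
\end{equation}
since \eqref{eq:poincare} then follows by taking Euler characteristics. For this we may assume $\mathsf e=1$.

\emph{Step 2: reduction to linear algebra.}
Let $I=I_j\smallsetminus I_{j-1}$, which may be empty. Let $B$ be obtained from $B_{j-1}$ by replacing the vectors $v_a$ with the vectors $\varepsilon_\zeta$ in the factors indexed by $I$. We give $B$ the Hermitian product for which the tensor products of basis vectors form an orthonormal basis.

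For $i\in I$, the vectors $w_a=\sum_\zeta\zeta^a\varepsilon_\zeta$, $0\leq a<n_i$, form an orthogonal basis of $R_i$. Let $\rho_i$ be the self-adjoint operator with eigenvalue $\rho_i(a)$ on $w_a$, and let $\rho=\sum_{i\in I}\rho_i$ act on $B$. Modulo $\hbar$ and terms of lower degree, Lemma \ref{lem:formal} identifies $v_a$ with $c_i^az^{\rho_i(a)}w_a$. A monomial of exponent $\beta$ in $\ov Y_{j-1}$ thus acquires the exponent $\gamma=\beta+\sum_{i\in I}\rho_i(a_i)$. Therefore $\ov Y{}_{j-1}^{>0}$ and $\ov X{}_j^{>0}$ are the invariant parts of
\[
\bigoplus_\gamma z^\gamma B_{\rho<\gamma}\quad\text{and}\quad\bigoplus_{\gamma>0}z^\gamma B_j,
\]
where $B_{\rho<\gamma}$ is the sum of the eigenspaces of $\rho$ for the eigenvalues $<\gamma$.

In these terms $\Delta=u_j^{-1}z^{1/u_j}\Delta_0$, where $\Delta_0$ is diagonal in our orthonormal basis. Its entry at a basis vector is the coefficient of $z^{1/u_j}$ in $Q_0+\sum_{i\in I_j}\varphi_{i,\zeta_i}$. So $\ker\Delta_0=B_j$, and $\pi_j$ induces the orthogonal projection $B\to B_j$. This projection and $\rho$ commute with the finite order automorphism $T$. Thus \eqref{eq:goal} follows from the two assertions
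\begin{equation}\label{eq:linear}
B_j\cap B_{\rho<0}=0\quad\text{and}\quad B_{\rho\leq0}\to B_j\ \text{is onto}.
\end{equation}
By taking orthogonal complements, the second one amounts to $B_j\cap B_{\rho>0}=0$.

\emph{Step 3: positivity.}
We claim that $\langle\rho v,v\rangle=0$ for all $v\in B_j$, which implies \eqref{eq:linear}. Fix $i\in I$. All coordinates of the $w_a$ have modulus one, so every diagonal entry of $\rho_i$ is equal to $\frac1{n_i}\sum_a\rho_i(a)=0$. Hence the entry of $\rho_i$ between two basis vectors of $B$ vanishes unless they differ in the $i$-th factor and in no other. In that case the corresponding entries of $\Delta_0$ differ by $c'_i(\zeta_i-\zeta'_i)\neq0$, so the two vectors do not both belong to $B_j$. As $B_j$ is spanned by basis vectors, the claim follows.
\end{proof}

\subsection{Comparison with the Kashiwara--Malgrange filtration}
By Proposition \ref{prop:rel} and Lemma \ref{lem:qis}, we have $H^1(C)=\hbar^{k+1}L(H_\rel)$.

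\begin{prop}\label{prop:UV}
The space $H^1(U_\alpha C)$ maps isomorphically to $H^1(C)\cap\sV_\alpha G(H_\rel)$. Its image in the de~Rham fiber of $H_\rel$ is $F^{k+1-\alpha}$, and $\gr_F^{k+1-\alpha}$ has the same dimension as $H^1(\ov C_\alpha)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:vanishing}, $\ov C_\alpha$ is acyclic for $\alpha\leq0$. The complex $\gr^U_\alpha C$ is complete and separated for the filtration by the subcomplexes $\hbar^m\gr^U_{\alpha-m}C$, whose successive quotients are the $\ov C_{\alpha-m}$. It is thus acyclic for $\alpha\leq0$. By completeness again, $U_0C$ is acyclic. By induction on $\alpha$, the complexes $\gr^U_\alpha C$ and $U_\alpha C$ have cohomology in degree one only. The spaces $H^1(U_\alpha C)$ therefore form an exhaustive filtration $U_\bullet$ of $H^1(C)$, with $U_0=0$ and with exact sequences
\[
0\to\gr^U_{\alpha-1}H^1(C)\xrightarrow{\;\hbar\;}\gr^U_\alpha H^1(C)\to H^1(\ov C_\alpha)\to0.
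\]
We lift a homogeneous basis of $H^1(\ov C)$ to elements $\eta_s\in U_{\alpha_s}H^1(C)$. Then $U_\alpha H^1(C)$ has as a basis the $\hbar^m\eta_s$ with $m\geq0$ and $m+\alpha_s\leq\alpha$. In particular, the $\eta_s$ form a $\CC[\hbar]$-basis of $H^1(C)$, and there are finitely many of them.

Allowing all $m\in\ZZ$, we obtain a filtration of $G(H_\rel)$ by finitely generated $\CC[\hbar^{-1}]$-modules. It is induced by the filtration of $C[\hbar^{-1}]$, hence stable under $\hbar\partial_\hbar$, and its graded pieces are $H^1(\gr^U_\alpha C[\hbar^{-1}])$. By Lemma \ref{lem:euler}, the operator
\[
\prod_{j=1}^r(\hbar\partial_\hbar+u_jz\partial_z-\alpha)
\]
vanishes on $\gr^U_\alpha C[\hbar^{-1}]$. Up to a shift, this complex is the cone of $z\partial_z$, so $z\partial_z$ acts as zero on its cohomology. Hence $\hbar\partial_\hbar-\alpha$ is nilpotent there, and our filtration is $\sV_\bullet$. This proves the first assertion. By Proposition \ref{prop:known}, $F^{k+1-\alpha}$ has as a basis the classes of the $\eta_s$ with $\alpha_s\leq\alpha$, which gives the other two.
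\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Hodge numbers of mixed Airy moments}
We keep Notation \ref{nota:B}. The following theorem and Proposition \ref{prop:weights} determine all Hodge numbers of $\coH^1(\Afu,M)$.

\begin{thm}\label{thm:general}
Let $M$ be as in Section \ref{subsec:setting}. Then $F^{k+1-\alpha}\coH^1_\dR(\Afu,M)$ is the image of $H^1(U_\alpha C)$, and
\[
\sum_{p,q}h^{p,q}\,t^{k+1-p}=h^0t^{k/2+1}-t\chi+(1-t)\sum_{j=1}^r\bigl(\chi_{j-1}(u_j)-\chi_j(u_j)\bigr).
\]
\end{thm}

\begin{proof}
The exact sequence of Proposition \ref{prop:rel} is strict for $F$. The first assertion thus follows from Proposition \ref{prop:UV}, and for the second one it is enough to compute $\sum_p\dim\gr^p_F\,t^{k+1-p}$ for the three other terms. For $H_\rel$ we obtain \eqref{eq:poincare}. For $\coH^0(\Afu,M)$ we obtain $h^0t^{k/2+1}$, by Proposition \ref{prop:weights}. Lemma \ref{lem:euler} with $j=0$ and $u=0$ shows that $\sV_\bullet$ is the degree filtration on $(\cM/z\cM)[\hbar^{-1}]=B_0[\hbar^{\pm1}]$. Hence $\gr_F^{k-d}$ of the de~Rham fiber of $M_0$ is $B_0^{d,0}$, and $M_0$ contributes $t\chi$.
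\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first point is Proposition \ref{prop:weights}. For the second one, all $\kappa_i$ are equal to $\kappa$ and all slopes are at most $1/\kappa$, so $u_1=\kappa$. We have $\chi=s_\lambda(t^{1/(n+1)},\dots,t^{n/(n+1)})$ and
\[
\chi_0(\kappa)=\frac{t^\kappa\chi}{1-t^\kappa},\qquad\chi_j(u)=t^{k/2}\sum_{\sigma<1/u_j}\sum_{\beta>0}m_\sigma(\beta)t^{u\beta}\quad(j\geq1).
\]
In Theorem \ref{thm:general}, the terms $-t\chi+(1-t)\chi_0(\kappa)$ give the first term of the formula. The term $-\chi_1(\kappa)$ gives the powers $t^{\kappa\beta}$ for $\sigma<1/\kappa$. For $j\geq2$, the difference $\chi_{j-1}(u_j)-\chi_j(u_j)$ gives the powers $t^{\beta/\sigma}$ for $\sigma=1/u_j$. The slope $\sigma=1/\kappa$ contributes zero to the formula.
\end{proof}

For $\sigma>0$, multiplication by the coefficient of $z^\sigma$ in $\sum_i\varphi_{\zeta_i}$ is an automorphism of the part of slope $\sigma$ of $\Sl R$. It shows that $m_\sigma(\beta+\sigma)=m_\sigma(\beta)$, whence
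\begin{equation}\label{eq:period}
(1-t)\sum_{\beta>0}m_\sigma(\beta)t^{\beta/\sigma}=\sum_{0<\beta\leq\sigma}m_\sigma(\beta)t^{\beta/\sigma}.
\end{equation}

\begin{example}\label{ex:wedge}
Let $n=6$ and $\Sl=\bigwedge^3$. The part of slope $<7/6$ has dimension two and a single slope $\sigma$, with $m_\sigma(\beta)=1$ exactly for $\beta\in\frac14+\frac12\ZZ$. For $P=x^7$, $x^7+x^3$ and $x^7+x^6$ we have $\sigma=0$, $1/2$ and $1$, and Theorem \ref{thm:main} gives respectively
\[
t^2,\qquad2t^2,\qquad t^{7/4}+t^2+t^{9/4}.
\]
This can be checked directly. Integration in $z$ identifies the cohomology with $\coH^2(\Aff^2,g)(-1)$, where $g$ is the restriction of $\sum_iP(x_i)$ to $\sum_ix_i=0$, written in the elementary symmetric functions $e_2,e_3$. One finds $g=7e_2^2e_3$, $(7e_2^2+3)e_3$ and $7e_2^2e_3+3e_3^2-2e_2^3$. In the first two cases, integration in $e_3$ leaves one or two points. In the last case, $g$ is the sum of a square and a quartic in separate variables, with spectrum $\{3/4,1,5/4\}$.
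\end{example}

\subsection{Symmetric powers of $\Ai_n$}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
By \cite[\S\S5--6]{SY}, $\Sym^k\Ai_n$ is irreducible, so that $h^0=0$, and its cohomology satisfies Hodge symmetry. Hence $h^{p,k+1-p}$ is the coefficient of $t^p$ in the formula of Theorem \ref{thm:main}, after subtracting $m_0(0)t^{k/2}$. With $y=t^{1/(n+1)}$, the first term of that formula is $y^{n+k}\sum_jc_jy^j$.

The only slopes are $0$ and $1/\kappa$, and $R_{\mathrm{reg}}$ has a basis indexed by the multisets with sum zero. On it, $T$ is $e^{\pii k(n-1)/n}$ times the permutation induced by a generator of $\mu_n$. On an orbit with stabilizer of order $s$, the eigenvalues of this permutation are the $(n/s)$-th roots of unity. Thus $m_0(\beta)=\nu_{n\beta+k(n-1)/2}$. For $p=k/2+\kappa\beta$ this index is $j+n$, and $\nu_{j+n}=\nu_j$. The result follows.
\end{proof}

\begin{remark}\label{rem:compare}
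When there is no vanishing sum, Corollary \ref{cor:sym} is Qin's formula \cite[\S1.2]{Qin}. In the arXiv version, that formula is stated under the hypothesis $\gcd(n,k)=1$. The two hypotheses are equivalent if $n$ is a prime power, but not in general. For $(n,k)=(6,5)$ there is one free orbit of vanishing sums, and the dimension is $35$, whereas $\sum_jc_j=42$.

We also note that, for composite $n$, the formal monodromy can permute the vanishing sums nontrivially. The formula for $\dim\coH^1_{\dR,\rmid}$ in the arXiv version of \cite[\S6]{SY} has to be modified accordingly. For $(n,k)=(4,4)$ we find $\dim\coH^1_\dR=5$ and $\dim\coH^1_{\dR,\rmid}=4$, in agreement with the existence of a symplectic pairing on the latter space.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
Set $a=\min\{n,k\}$ and $b=\max\{n,k\}$. The series \eqref{eq:cj} is symmetric in $n$ and $k$. For $j\leq b$, the coefficient $c_j$ is thus the number of partitions of $j$ into parts from $\{2,\dots,a\}$. In Corollary \ref{cor:sym}, the range is $j\leq(n-1)(k-1)/2$, and $\nu_j$ is subtracted for $j\geq j_0:=(n-1)(k-2)/2-1$.

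If $a\leq2$, then $c_j\leq1$ for all $j$.

If $a=3$, the range is $j\leq b-1$. We have $c_j\leq1$ for $j\leq5$, which settles the case $b\leq6$. Assume $b\geq7$. If $3\nmid b$, there is no vanishing sum and $c_6=2$ is a Hodge number. If $3\mid b$, there is a single orbit, with stabilizer of order three, and $c_8=2$ is a Hodge number.

If $a\geq4$, then $c_4=2$ is a Hodge number unless $j_0\leq4$ and vanishing sums exist. The first condition leaves the pairs $(4,4)$, $(5,4)$, $(6,4)$ and $(4,5)$, and the second one excludes $(5,4)$ and $(4,5)$. A vanishing sum with four terms consists of two pairs of opposite roots. We obtain the following table, in which $j$ runs from $0$ to the end of the range.
\[
\begin{array}{c|c|c|c|c}
(n,k)&j_0&\text{orders of stabilizers}&c_j&\text{Hodge numbers}\\\hline
(4,4)&2&2,\,4&1,0,1,1,2&1,0,0,1,0\\
(6,4)&4&2,\,2&1,0,1,1,2,1,3,1&1,0,1,1,0,1,1,1
\end{array}
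\]
This proves the first assertion.

For arbitrary $P$, the part of slope $<1/\kappa$ of $\Sym^kR$, with its automorphism $T$, is the same as for $\Ai_n$. By Theorem \ref{thm:main} and \eqref{eq:period}, the Hodge polynomial of the middle cohomology for $\Ai_P$ exceeds that for $\Ai_n$ by
\[
t^{k/2}\Bigl(h^0(1+t)+\sum_{0<\sigma<1/\kappa}\ \sum_{0\leq\beta\leq\sigma}m_\sigma(\beta)t^{\beta/\sigma}\Bigr).
\]
This has nonnegative coefficients, whence the second assertion.
\end{proof}

\subsection{The Hodge filtration for $\Ai_n$}
Let $f=\sum_{i=1}^k\bigl(\frac1{n+1}x_i^{n+1}-zx_i\bigr)$. We give $x_i,\rd x_i$ the degree $1/(n+1)$ and $z,\rd z$ the degree $\kappa=n/(n+1)$. The filtration for any Schur power of $\Ai_n$ is deduced from the following statement by applying an idempotent.

\begin{prop}\label{prop:forms}
The subspace $F^{k+1-\alpha}\coH^1_\dR(\Afu,\Ai_n^{\otimes k})$ is spanned by the classes of the homogeneous polynomial forms $g\,\rd z\wedge\rd x$ of degree $\gamma\leq\alpha$ which satisfy one of the following conditions:
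\begin{itemize}
\item $\gamma\leq\max\{k/2,\alpha-1\}$,
\item $g$ vanishes at every critical point of $f$ other than the origin.
\end{itemize}
\end{prop}

\begin{proof}
Here $r=1$, and $Y_1$ carries the filtration induced by $X_1$. By homogeneity of $f$, the complex $C^\circ$ is graded by $\deg_\kappa$, and $U_\alpha C$ is quasi-isomorphic to its part of degree $\leq\alpha$. We have $\sum_i\varphi_{\zeta_i}=0$ on the component of slope zero, so $z\partial_z$ is bijective on $\cP$. The $1$-cocycles of $C^\circ$ are thus the elements $zv\in z\cM$ with $\pol(zv)\in\hbar\cP$. The image of such a cocycle in de~Rham cohomology is the class of $v\,\rd z$ at $\hbar=1$.

Let $zv$ be homogeneous of degree $\gamma$, and write $v=[g+\hbar g']$ with $g\in\CC[x_1,\dots,x_k,z]$. There is no condition on $g'$, which accounts for all forms of degree $\leq\alpha-1$. Modulo $\hbar$, the component of slope zero of $zv$ is
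\[
z^{1+k\rho(0)}\sum_{\zeta_1+\cdots+\zeta_k=0}g(\xi_{\zeta_1},\dots,\xi_{\zeta_k},z)\,\varepsilon_{\zeta_1}\otimes\cdots\otimes\varepsilon_{\zeta_k},
\]
and its exponent is $(\gamma-k/2)/\kappa$. So there is no condition on $g$ if $\gamma\leq k/2$. Otherwise $g$ has to vanish on the curves $(\xi_{\zeta_1},\dots,\xi_{\zeta_k},z)$ with $\sum_i\zeta_i=0$, which make up the critical set of $f$ away from the origin. We conclude by Theorem \ref{thm:general}.
\end{proof}

\begin{example}[The case $n=2$, $k$ even]
By \cite[\S7]{SY}, the forms $\omega_i=z^{i-1}\rd z\wedge\rd x$, for $1\leq i<k/2$, give a basis of $\coH^1_\dR(\Afu,\Sym^k\Ai_2)$. The form $\omega_i$ has degree $(k+2i)/3$, so Proposition \ref{prop:forms} yields
\[
\omega_i\in F^{k+1-(k+2i)/3}\quad\text{if }i\leq k/4,\qquad\omega_i\in F^{k-(k+2i)/3}\quad\text{if }i>k/4.
\]
These indices are exactly the jumps of $F$. The basis $(\omega_i)$ is therefore adapted to the whole Hodge filtration. In particular, the first inclusion, which is proved in \cite[\S7]{SY} for $i\leq k/4$, fails for every $i$ with $k/4<i<k/2$.
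\end{example}

\begin{thebibliography}{Sab18}

\bibitem[DS]{DS}
A.~Dimca and M.~Saito, \emph{Generalization of theorems of Griffiths and Steenbrink to hypersurfaces with ordinary double points}, arXiv:1403.4563.

\bibitem[FSY22]{FSY}
J.~Fres\'an, C.~Sabbah and J.-D.~Yu, \emph{Hodge theory of Kloosterman connections}, Duke Math. J. \textbf{171} (2022), 1649--1747.

\bibitem[HRL11]{HRL}
C.\,D.~Haessig and A.~Rojas-Le\'on, \emph{$L$-functions of symmetric powers of the generalized Airy family of exponential sums}, Int. J. Number Theory \textbf{7} (2011), 2019--2064.

\bibitem[Ked10]{Ked}
K.\,S.~Kedlaya, \emph{$p$-adic differential equations}, Cambridge University Press, 2010.

\bibitem[KS11]{KS}
M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011), 231--352.

\bibitem[Qin]{Qin}
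Y.~Qin, \emph{Hodge numbers of motives attached to Kloosterman and Airy moments}, arXiv:2302.05365.

\bibitem[Sab10]{Sab10}
C.~Sabbah, \emph{Fourier--Laplace transform of a variation of polarized complex Hodge structure, II}, Adv. Stud. Pure Math. \textbf{59} (2010), 289--347.

\bibitem[Sab18]{Sab18}
C.~Sabbah, \emph{Irregular Hodge theory} (with the collaboration of J.-D.~Yu), M\'em. Soc. Math. Fr. (N.S.) \textbf{156}, 2018.

\bibitem[SY19]{SY19}
C.~Sabbah and J.-D.~Yu, \emph{Irregular Hodge numbers of confluent hypergeometric differential equations}, \'Epijournal G\'eom. Alg\'ebrique \textbf{3} (2019), Art.~7.

\bibitem[SY23]{SY}
C.~Sabbah and J.-D.~Yu, \emph{Hodge properties of Airy moments}, Tunis. J. Math. \textbf{5} (2023), 215--271; arXiv:2112.13405.

\bibitem[Sai88]{Sa88}
M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS \textbf{24} (1988), 849--995.

\bibitem[Sai90]{Sa90}
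M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990), 221--333.

\end{thebibliography}

\end{document}
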